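\documentclass[11pt,letterpaper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{transfer}{Transfer theorem}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title[Ordered orthogonal arrays of nearly optimal size]{Ordered orthogonal arrays of nearly optimal size\\ over large alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An ordered orthogonal array of strength $t$ on $q$ symbols has at least $q^t$ rows. We show that $q^{(1+o(1))t+1}$ rows suffice, uniformly in $t$ and regardless of the prime factors of $q$, whenever the number of blocks is at most $\sqrt q$. For almost all $q$, the same holds with up to $q$ blocks, where the exponent in the Rao bound is asymptotically attained. The proof extrapolates from polynomial codes over several larger alphabets.
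\end{abstract}

\maketitle

\section{Introduction}

An \emph{orthogonal array} of \emph{strength} $t$ on $q$ symbols is an array in which any $t$ columns display all $q^t$ possible rows equally often. Such an array is the same thing as a uniform sample space for $t$-wise independent, uniformly distributed symbols, and the basic problem is to find one with few rows. The book~\cite{HSS} describes the theory and its uses in statistics and coding theory.

In a \emph{$t$-$(q,n,r,\lambda)$ ordered orthogonal array}, the columns come in $n$ blocks, each consisting of $r$ ordered columns. Call a set of $t$ columns \emph{admissible} if it meets each block in an initial segment. The requirement is now that each admissible set displays each of the $q^t$ possible rows exactly $\lambda$ times. Rows may be repeated, and their number $\lambda q^t$ is the \emph{size} of the array. This notion is due to Lawrence~\cite{Lawrence} and to Mullen and Schmid~\cite{MullenSchmid}, who used it to characterise $(t,m,s)$-nets. Orthogonal arrays are the case $r=1$.

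For $1\le t\le nr$, let $N(q,n,r,t)$ be the smallest size of a $t$-$(q,n,r,\lambda)$ ordered orthogonal array, taken over all $\lambda$. We have
\begin{equation}\label{eqn:lower}
N(q,n,r,t)\ge q^t\quad\text{and}\quad N(q,n,r,t)\ge\binom{n}{\lfloor t/2\rfloor}(q-1)^{\lfloor t/2\rfloor},
\end{equation}
where the second inequality, valid for $t\le n$, comes from the Rao bound~\cite{Rao}. If $q\ge n$ is a prime power, then polynomials over $\FF_q$ give equality in the first bound~\cite{Bush},~\cite{RT},~\cite{Skriganov}. This extends to products of such prime powers.

Much less is known when $q$ has a small prime factor. For $r=1$ and fixed $n$ and $t$, equality holds in the first bound for all sufficiently large~$q$, by a result of Blanchard (see~\cite{Mohacsy}). The first bound of the shape $(cqn/t)^{ct}$ for orthogonal arrays with arbitrary parameters is due to Kuperberg, Lovett, and Peled~\cite{KLP}. Schmidt and Wei\ss~\cite{SW} applied their method to obtain
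\begin{equation}\label{eqn:SW}
N(q,n,r,t)\le\left(\frac{cq(n+t)}{t}\right)^{ct}
\end{equation}
with an unspecified universal constant $c$. For $r=1$, Harvey and Sahami~\cite{HS} gave explicit arrays of size at most $(cqn/t)^{35t}$, and others of size at most $q^t(c(q+n))^{5t}$. All of these general upper bounds exceed~\eqref{eqn:lower} by a constant factor in the exponent.

We remove this factor for large alphabets. Our first result applies to every alphabet size.

\begin{thm}\label{thm:all}
For every $\eps>0$, there exists $q_0$ such that
\[
q^t\le N(q,n,r,t)\le q^{(1+\eps)t+1}
\]
for all positive integers $q,n,r,t$ satisfying $q\ge\max(q_0,n^2)$ and $t\le nr$.
\end{thm}

Thus $\log N(q,n,r,t)\sim t\log q$ whenever $q$ and $t$ tend to infinity with $q\ge n^2$. Our second result shows that, for almost all $q$, this remains true in the whole range $q\ge n$ covered by finite fields.

\begin{thm}\label{thm:almost}
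For every $\eps>0$, there exist $\delta>0$ and a set $\mathcal{E}$ of positive integers, with $O(x^{1-\delta})$ elements up to $x$, such that
\[
N(q,n,r,t)\le\max(q,n)^{(1+\eps)t+1}
\]
for all positive integers $q,n,r,t$ satisfying $q\notin\mathcal{E}$ and $t\le nr$.
\end{thm}

Both results appear to be new already for orthogonal arrays. To compare them with earlier methods, take $n=q$ and let $t\to\infty$ with $t=q^{o(1)}$. The Rao bound is then $q^{(1-o(1))t}$, so that Theorem~\ref{thm:almost} matches its exponent. In terms of~\eqref{eqn:SW}, this corresponds to an exponent $ct$ with $c$ arbitrarily close to the optimal value $1/2$. The theorem of~\cite{KLP} only produces arrays whose size exceeds the number of independent linear conditions, which is at least $\binom nt(q-1)^t=q^{(2-o(1))t}$. Linear codes do not suffice either. If $q\equiv2\pmod 4$, then a subgroup of $(\ZZ/q\ZZ)^{nr}$ is the product of a binary array and an array on $q/2$ symbols, and so by~\eqref{eqn:lower} it needs $q^{(3/2-o(1))t}$ elements to have strength $t$.

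We note what the theorems do not give. Because of the summand $1$ in the exponent, they do not determine the exponent for a fixed small strength. They leave open the problem of a fixed alphabet and $n\to\infty$ \cite[Research Problem~2.33]{HSS}. Moreover our arrays have repeated rows and their size need not be a power of $q$, so they do not directly produce nets.

As in~\cite{HS}, we start from a polynomial code over a larger alphabet, map its symbols almost evenly onto $q$ symbols, and then reassign some entries to remove the bias. In~\cite{HS} this last step multiplies the size by $q^t$. The new idea is to use several larger alphabets at once, with sizes of the form $\rho kq+s$ for fixed $k$ and $s$. The bias is then governed by a polynomial in $1/\rho$, which we extrapolate to $1/\rho=0$. The extrapolation involves only derivatives of order at most $\eps t+1$, and these can be realised by changing equally few entries in each row.

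The outcome is a transfer theorem, which is stated in Section~\ref{sec:transfer} and proved in Section~\ref{sec:proof_transfer}. In Section~\ref{sec:main} we find the required alphabet sizes and deduce Theorems~\ref{thm:all} and~\ref{thm:almost}.

\section{The transfer theorem}\label{sec:transfer}

We write $[m]=\{1,2,\dots,m\}$, and $[y^l]f(y)$ stands for the coefficient of $y^l$ in a power series $f$. An integer $p\ge2$ is \emph{$n$-rough} if it has no prime factor less than $n$. By deleting or appending columns at the end of each block, we see that $N(q,n,r,t)\le N(q,n,t,t)$. It is therefore enough to treat the case $r=t$.

\begin{transfer}
For every integer $K\ge4$, there is a constant $A$ with the following property. Let $q,n,t,k,s,R$ be positive integers satisfying
\[
2ns\le q,\qquad R\ge\max(8,\,2\log(kq)),\qquad k\ge R^A.
\]
Suppose that $\rho kq+s$ is $n$-rough for $K$ distinct values $\rho\in[R]$. Then
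\[
N(q,n,t,t)\le(kq)^t(k^3qt)^E,\quad\text{where}\quad E=2\left\lceil\frac{t}{K-3}\right\rceil-1.
\]
\end{transfer}

We shall need two lemmas. The first collects known constructions; part~(ii) is the construction of~\cite{RT} and~\cite{Skriganov}, and part~(iii) is a weak form of that of Niederreiter~\cite{Niederreiter}.

\begin{lem}\label{lem:basic}
Let $n,t\ge1$ and $q\ge2$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $q$ divides $Q$, then $N(q,n,t,t)\le N(Q,n,t,t)$.
\item If $p$ is $n$-rough, then $N(p,n,t,t)=p^t$.
\item We have $N(q,n,t,t)\le q^{t+n^2}$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), reduce all symbols modulo $q$.

For (ii), take one row for each polynomial $f$ over $\ZZ/p\ZZ$ of degree less than~$t$, and let the $i$-th block list the coefficients of $f$ in increasing powers of $z-i$. Differences of distinct elements of $[n]$ are units modulo $p$. Hence, if $t_1+\dots+t_n=t$, then by the Chinese remainder theorem there is exactly one $f$ with prescribed residues modulo the polynomials $(z-i)^{t_i}$.

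For (iii), we may assume that $q$ is prime, by taking direct products. For $i\in[n]$, let $g_i\in\FF_q[z]$ be irreducible of degree $i$. Take one row for each $f\in\FF_q[z]$ of degree less than $t+n^2$. To fill the $i$-th block, write $f=\sum_jf_jg_i^j$ with $\deg f_j<i$, list the $i$ coefficients of each of $f_0,f_1,\dots$ in turn, and keep the first $t$ entries. The first $t_i$ of them are among the coordinates of $f$ modulo $g_i^{\lceil t_i/i\rceil}$. These moduli are pairwise coprime and their degrees sum to at most $t+n^2$, so that all tuples of residues occur equally often.
\end{proof}

The second lemma is the extrapolation formula. Its point is that the terms of low order are exactly those of the Taylor expansions at the nodes, so that large coefficients occur only in high order.

\begin{lem}\label{lem:extrapolation}
Let $m\ge1$ and $K,R\ge2$ be integers and let $\rho_1,\dots,\rho_K\in[R]$ be distinct. Then there are rational numbers $c_{i,l}$, with $c_{i,l}=(-1)^l$ for $l<m$, such that
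\[
K\,F(0)=\sum_{i=1}^K\sum_{l=0}^{2m-1}c_{i,l}\,[y^l]\,F\!\left(\frac{1+y}{\rho_i}\right)
\]
for every polynomial $F$ of degree less than $(K+1)m$. The absolute values and the least common denominator of the $c_{i,l}$ are at most $R^{O(m)}$, where the implied constant depends only on $K$.
\end{lem}

\begin{proof}
Put $z_i=\rho_1\cdots\rho_K/\rho_i$. These are distinct positive integers not exceeding $R^K$. Write $F^{[l]}=F^{(l)}/l!$. After rescaling the variable of $F$, the required identity reads
\[
K\,F(0)=\sum_{i=1}^K\sum_{l=0}^{2m-1}c_{i,l}\,z_i^l\,F^{[l]}(z_i).
\]
Thus we have to express
\[
\Lambda(F)=K\,F(0)-\sum_{i=1}^K\sum_{l<m}(-z_i)^lF^{[l]}(z_i)
\]
as a linear combination of the numbers $z_i^{m+l}F^{[m+l]}(z_i)$ with $0\le l<m$. Call a rational matrix with $O(m)$ rows and columns \emph{tame} if the absolute values and the least common denominator of its entries are at most $R^{O(m)}$. A product of a bounded number of tame matrices is tame. We pass from the given numbers to $\Lambda(F)$ in four steps, each given by a tame matrix.

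First, let $G=F^{[m]}$, which has degree less than $Km$. For $l<m$, we obtain $G^{[l]}(z_i)=\binom{m+l}{m}F^{[m+l]}(z_i)$ by a tame diagonal matrix.

Second, with $\Pi_i(z)=\prod_{j\ne i}(z-z_j)^m$, we have the Hermite interpolation formula
\[
G(z)=\sum_{i=1}^K\Pi_i(z)\sum_{l<m}(z-z_i)^l\,[y^l]\,\frac{G(z_i+y)}{\Pi_i(z_i+y)}.
\]
Indeed both sides have degree less than $Km$ and agree modulo each $(z-z_i)^m$. For a nonzero integer $d$ and $l<m$, the number $[y^l](d+y)^{-m}$ has absolute value at most $4^m$ and denominator dividing $d^{2m}$. Hence the coefficients of $G$ are obtained by a tame matrix.

Third, for $m\le j<(K+1)m$, we have $[z^j]F=\binom jm^{-1}[z^{j-m}]G$. Every prime power dividing $\binom jm$ is at most $j$. Therefore all these binomial coefficients divide the least common multiple of $1,2,\dots,(K+1)m$, which is $e^{O(m)}$ by Chebyshev's estimate. So this step is tame as well.

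Finally, $\Lambda(z^j)=0$ for $j<m$ by Taylor's formula, and $\Lambda(z^j)$ is an integer of absolute value at most $R^{O(m)}$ for $m\le j<(K+1)m$. Hence $\Lambda(F)$ is obtained from the coefficients in the third step by a tame matrix.
\end{proof}

\section{Proof of the transfer theorem}\label{sec:proof_transfer}

Throughout this section, implied constants depend only on $K$, and $A$ is sufficiently large in terms of $K$. Let $\rho_1,\dots,\rho_K$ be the given values of $\rho$ and put
\[
m=\left\lceil\frac{t}{K-3}\right\rceil,\qquad E=2m-1,\qquad B=tR,\qquad w=q-s.
\]
Note that $m\le E\le2t\le B$, that $t\le(K-3)m$, and that $w\ge q/2$. Let the numbers $c_{i,l}$ be as in Lemma~\ref{lem:extrapolation}. Fix a subset $S$ of $[q]$ of size $s$. The symbols in $S$ are called \emph{special}, and the other $w$ symbols are called \emph{ordinary}.

Let $V=\QQ^{[q]}$, with standard basis $\{e_a:a\in[q]\}$, all-ones vector $\one$, and indicator vector $\one_S$ of $S$. Let $\cC=[n]\times[t]$ be the set of columns. The space $V^{\otimes\cC}$ has a basis $\{e_a\}$ indexed by the words $a\in[q]^{\cC}$. We identify an array with the sum of the basis vectors of its rows, so that arrays are precisely the nonnegative integer vectors. For $T\subseteq\cC$, let $\pi_T\colon V^{\otimes\cC}\to V^{\otimes T}$ be the linear map that restricts words to $T$. We shall construct $Z\in V^{\otimes\cC}$ with the following properties.
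\begin{enumerate}[label=(P\arabic*),font=\bfseries,leftmargin=3em]
\item \textbf{Uniformity.} For each admissible $T$, all entries of $\pi_TZ$ are equal to $Kk^t(k^2q)^E$.
\item \textbf{Divisibility.} There is a positive integer $\Gamma\le(kt)^E/K$ such that $\Gamma Z$ has integer entries.
\item \textbf{Nonnegativity.} All entries of $Z$ are nonnegative.
\end{enumerate}
Then $\Gamma Z$ is an ordered orthogonal array of size $q^t\,\Gamma Kk^t(k^2q)^E$, which is at most $(kq)^t(k^3qt)^E$, as required.

\subsection*{The construction}
Fix $i\in[K]$ and, suppressing the index $i$, write
\[
\rho=\rho_i,\qquad\kappa=\rho k,\qquad p=\kappa q+s,\qquad v=\kappa\one+\one_S.
\]
The entries of $v$ sum to $p$.

\begin{lem}\label{lem:biased}
There is an array $Y$ such that $\pi_TY=v^{\otimes T}$ for every admissible $T$ and every row of $Y$ has fewer than $B$ special entries.
\end{lem}

\begin{proof}
Take the array of size $p^t$ on $p$ symbols from Lemma~\ref{lem:basic}~(ii). Independently for each column, apply a uniformly random map from the $p$ symbols to $[q]$ whose fibre sizes are given by $v$. The resulting array $Y$ always satisfies $\pi_TY=v^{\otimes T}$. The entries of a fixed row are independent, and each is special with probability $(\kappa+1)s/p\le2s/q\le1/n$. Hence the row has at least $B$ special entries with probability at most
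\[
\binom{nt}{B}n^{-B}\le\left(\frac eR\right)^{tR}<e^{-tR}\le p^{-t}.
\]
Here we used $R\ge8>e^2$ and $\log p\le\log(2R)+\log(kq)\le R$. The lemma follows from the union bound.
\end{proof}

Define linear operators $D$ and $L$ on $V$ as follows. For special $a$ and ordinary~$b$, put
\begin{align*}
De_a&=\sum_{b'\notin S}(e_{b'}-e_a),&De_b&=0,\\
Le_a&=\kappa\sum_{b'\notin S}(e_{b'}-e_a),&Le_b&=(\kappa+1)\sum_{a'\in S}(e_{a'}-e_b).
\end{align*}
Since $v$ has the entry $\kappa+1$ at special symbols and $\kappa$ at ordinary symbols, we have
\begin{equation}\label{eqn:Dv}
Dv=(\kappa+1)(s\one-q\one_S)\quad\text{and}\quad Lv=0.
\end{equation}
For $x\in\cC$, let $D_x$ and $L_x$ denote these operators acting on the tensor factor $x$. Put
\[
\xi(y)=\frac{-\kappa y}{(\kappa+1)(p+sy)}\quad\text{and}\quad g(y)=\left(1+\frac{sy}p\right)^{t+E}\left(1+\frac y{\kappa+1}\right)^E,
\]
and, with $Y$ as in Lemma~\ref{lem:biased}, define
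\[
\Phi(y)=g(y)\prod_{x\in\cC}\big(I+\xi(y)D_x\big),\qquad P=I+\frac1{6Bp}\sum_{x\in\cC}L_x,
\]
and
\begin{equation}\label{eqn:Psi}
\Psi=\sum_{l=0}^Ec_{i,l}\,[y^l]\Phi(y)+4^{-m}(P^E-I).
\end{equation}
The first part of $\Psi$ carries out the extrapolation. The second part is invisible on admissible sets and serves only to make all entries nonnegative. Finally let $\omega=\rho^{-t-2E}(p(\kappa+1))^E$. Restoring the index $i$, we define
\[
Z=\sum_{i=1}^K\omega_i\Psi_iY_i.
\]

\subsection*{(P1) Uniformity}
Let $T$ be admissible. The entries of each vector in the image of $D$ or $L$ sum to zero. Hence $\pi_TD_x=0$ for $x\notin T$, while $\pi_TD_x=D_x\pi_T$ for $x\in T$, and likewise for $L_x$. Since $Lv=0$, this gives
\[
\pi_TP^EY=\Big(I+\frac1{6Bp}\sum_{x\in T}L_x\Big)^Ev^{\otimes T}=v^{\otimes T}=\pi_TY.
\]
So the second part of~\eqref{eqn:Psi} contributes nothing to $\pi_TZ$.

From~\eqref{eqn:Dv} we find that
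\[
\left(1+\frac{sy}p\right)\big(I+\xi(y)D\big)v=v+\frac yp\big(sv-\kappa s\one+\kappa q\one_S\big)=v+y\one_S,
\]
and therefore
\[
\omega\,\pi_T\Phi(y)Y=\rho^{-t-2E}(p+sy)^E(\kappa+1+y)^E(v+y\one_S)^{\otimes T}.
\]
The entry of this vector at a word $a\in[q]^T$ equals $F_a((1+y)/\rho)$, where
\[
F_a(z)=(kq+sz)^E(k+z)^E\prod_{x\in T}\big(k+z\one_S(a_x)\big).
\]
The polynomial $F_a$ does not depend on $i$ and has degree at most $t+2E$, which is less than $(K+1)m$. By Lemma~\ref{lem:extrapolation}, the entry of $\pi_TZ$ at $a$ is $KF_a(0)=Kk^t(k^2q)^E$.

\subsection*{(P2) Divisibility}
The substitution $y=p(\kappa+1)y'$ turns $\xi(y)$ and $g(y)$ into power series in $y'$ with integer coefficients. Hence $(p(\kappa+1))^E[y^l]\Phi(y)$ is an integer matrix for $l\le E$. So is $(6Bp)^EP^E$. If $\Gamma_0$ is the least common denominator of the $c_{i,l}$, then $\Gamma Z$ has integer entries for
\[
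\Gamma=\Gamma_0\,4^m(6B)^E(\rho_1\cdots\rho_K)^{t+2E}.
\]
We have $K\Gamma\le t^ER^{O(m)}\le t^Ek^m\le(kt)^E$ because $k\ge R^A$.

\subsection*{(P3) Nonnegativity}
Fix $i$ and a row $a$ of $Y$, and let $b<B$ be the number of its special entries. It is enough to show that $\Psi e_a$ is nonnegative. A \emph{neighbour of order $j$} is a word obtained from $a$ by replacing exactly $j$ special entries by ordinary symbols. The vector $\Phi(y)e_a$ is supported on the neighbours, and its entry at a neighbour of order $j$ is $w^{-j}h_j(y)$, where
\[
h_j(y)=g(y)\,(w\xi(y))^j\,(1-w\xi(y))^{b-j}.
\]
Since $y^j$ divides $h_j(y)$, the first part of~\eqref{eqn:Psi} contributes only at neighbours of order at most $E$. We estimate the two parts separately. Put $C=16e^{18K}$.

\begin{lem}\label{lem:buffer}
The vector $4^{-m}P^Ee_a$ is nonnegative, and its entry at each neighbour of order $j\le E$ is at least $(Rw)^{-j}C^{-m}$.
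\end{lem}

\begin{proof}
The off-diagonal entries of $P$ are nonnegative, and they vanish unless the two words differ in exactly one column. At a word with at most $2B$ special entries, the diagonal entry of $\sum_xL_x$ is at least
\[
-2B\kappa w-nt(\kappa+1)s\ge-2Bp-t\kappa q\ge-3Bp,
\]
so that the diagonal entry of $P$ is at least $1/2$. Each word that differs from $a$ in at most $E$ columns has at most $B+E\le2B$ special entries. Hence, when $P^Ee_a$ is expanded as a sum over walks of length $E$ starting at $a$, all terms are nonnegative.

For a neighbour of order $j\le E$, consider the $j!$ walks that make the $j$ replacements in their first $j$ steps and then stay put. Since $\kappa w/p\ge1/3$, they contribute at least
\[
j!\left(\frac{\kappa}{6Bp}\right)^j2^{-E}\ge(Rw)^{-j}\,\frac{j!}{(18t)^j}\,2^{-E}\ge(Rw)^{-j}e^{-18t}\,4^{-m}.
\]
The lemma follows from $t\le Km$.
\end{proof}

\begin{lem}\label{lem:error}
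For $0\le j\le b$, we have $h_j(-1)\ge0$ and
\[
\bigg\lvert\sum_{l=0}^Ec_{i,l}\,[y^l]h_j(y)-h_j(-1)\bigg\rvert\le R^{-j}C^{-m}.
\]
Moreover $h_0(-1)\ge4^{-m}$.
\end{lem}

\begin{proof}
We have $\xi(-1)=1/((\kappa+1)q)$. Thus each of $w\xi(-1)$, $s/p$, and $1/(\kappa+1)$ lies between $0$ and $1/k$. This gives $h_j(-1)\ge0$ and, since $t+2E+b\le2B$,
\[
h_0(-1)\ge(1-1/k)^{2B}\ge e^{-4KmR/k}\ge4^{-m}.
\]

Now put $y_0=k/(2R)$, so that $y_0\ge2$. For complex $y$ with $\abs y\le y_0$, both $\abs{sy/p}$ and $\abs{y/(\kappa+1)}$ are at most $1/(2R)$, and
\[
\abs{w\xi(y)}\le\frac{2w\abs y}{p}\le\frac{2\abs y}{k}\le\frac1R.
\]
Hence $h_j$ is holomorphic on this disc and satisfies
\[
\abs{h_j(y)}\le R^{-j}(1+1/R)^{2B}\le R^{-j}e^{2t}.
\]
By Cauchy's estimate, $\abs{[y^l]h_j(y)}\le R^{-j}e^{2t}y_0^{-l}$ for all $l$. We expand $h_j(-1)$ as $\sum_{l\ge0}(-1)^l[y^l]h_j(y)$. Since $c_{i,l}=(-1)^l$ for $l<m$, these terms cancel in the difference to be estimated. Its absolute value is therefore at most
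\[
R^{O(m)}\sum_{l\ge m}R^{-j}e^{2t}y_0^{-l}\le R^{-j}\left(\frac{R^{O(1)}}{k}\right)^m,
\]
and this is at most $R^{-j}C^{-m}$ because $k\ge R^A$.
\end{proof}

By Lemmas~\ref{lem:buffer} and~\ref{lem:error}, the entry of $\Psi e_a$ at $a$ is at least $h_0(-1)-4^{-m}\ge0$, and its entry at a neighbour of order $j\in[E]$ is at least $w^{-j}h_j(-1)\ge0$. At all other words, $\Psi e_a$ agrees with the nonnegative vector $4^{-m}P^Ee_a$. This establishes (P3) and completes the proof of the transfer theorem.\hfill\qed

\section{Proof of Theorems~\ref{thm:all} and~\ref{thm:almost}}\label{sec:main}

We may assume that $\eps\le1$. Put
\[
\eta=\eps/31\quad\text{and}\quad K=\lceil1/\eta\rceil+3.
\]
From now on, implied constants and the meaning of ``sufficiently large'' depend only on $\eps$. We call an integer $Q$ \emph{suitable for $n$} if there are integers $k$ and $s$ with
\[
Q^\eta\le k\le3Q^\eta\quad\text{and}\quad1\le s\le\frac Q{2n}
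\]
such that $\rho kQ+s$ is $n$-rough for at least $K$ positive integers $\rho\le(\log Q)^3$. Our task is to find a suitable multiple of $q$ that is not too large.

\subsection*{Primes near multiples of an integer}
We use two classical results. The first is the prime number theorem in short intervals~\cite{Huxley}: as $x\to\infty$, the number of primes in $(x,x+h]$ is asymptotic to $h/\log x$, uniformly for $x^{2/3}\le h\le x$. The second follows from van der Corput's derivative tests (see~\cite[Chapter~8]{IK}): for every $\alpha>0$, there exists $\beta>0$ such that
\begin{equation}\label{eqn:vdC}
\bigg\lvert\sum_{H<k\le2H}k^{i\tau}\bigg\rvert\ll_\alpha H\abs\tau^{-\beta}\quad\text{for }1\le\abs\tau\le H^\alpha.
\end{equation}

For positive integers $H$ and $u$, let $\nu_H(u)$ be the number of pairs $(k,p)$ such that $H<k\le2H$ and $p$ is a prime with $ku<p<k(u+1)$. The next lemma combines a mean square estimate with the pointwise bound~\eqref{eqn:vdC}, a device familiar from the study of primes in almost all short intervals~\cite{Harman}.

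\begin{lem}\label{lem:primes}
There are constants $c>0$ and $\gamma\in(0,1)$ such that, if $U$ is sufficiently large and $U^{\eta/2}\le H\le U$, then
\[
\nu_H(u)\ge\frac{cH^2}{\log U}
\]
for all but at most $U^{1-\gamma}$ integers $u$ with $U\le u\le3U$.
\end{lem}

\begin{proof}
Define $\phi\colon\RR\to\{0,1\}$ by $\phi(y)=1$ if and only if $HU\le e^y\le10HU$ and $\lfloor e^y\rfloor$ is prime. Then $\norm\phi_2^2\le\log10$. For $h>0$, put
\[
\phi_h(y)=\frac1{Hh}\sum_{H<k\le2H}\int_0^h\phi(y+\log k+z)\,dz.
\]
We compare the two scales $h_1=1/(8U)$ and $h_2=U^{-1/4}$. The Fourier transform of $\phi_{h_1}-\phi_{h_2}$ is that of $\phi$ multiplied by
\[
\big(\mu(h_1\tau)-\mu(h_2\tau)\big)\cdot\frac1H\sum_{H<k\le2H}k^{i\tau},\quad\text{where}\quad\mu(x)=\int_0^1e^{ixz}\,dz.
\]
Both factors are bounded. Since $\abs{\mu(x)-1}\le\abs x$ and $\abs{\mu(x)}\le2/\abs x$, the first factor is $O(U^{-1/8})$ if $\abs\tau\le U^{1/8}$ or $\abs\tau\ge U^2$. In the remaining range we apply~\eqref{eqn:vdC} with $\alpha=4/\eta$ to the second factor. By Plancherel's theorem, there is a constant $\gamma\in(0,1)$ such that
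\begin{equation}\label{eqn:L2}
\norm{\phi_{h_1}-\phi_{h_2}}_2^2\ll U^{-2\gamma}.
\end{equation}

Suppose that $U\le e^y\le4U$ and $H<k\le2H$, and put $x=ke^y$. The interval $[x,xe^{h_2}]$ lies in $[HU,10HU]$ and has length at least $xh_2\ge x^{3/4}$. It therefore contains $\gg xh_2/\log U$ intervals $[p,p+1)$ with $p$ prime, each of which contributes $\gg1/x$ to the corresponding integral. Hence
\[
\phi_{h_2}(y)\ge\frac{9c}{\log U}
\]
for some constant $c>0$.

On the other hand, let $u$ be an integer with $U\le u\le3U$, and let $y$ lie in $J_u=[\log u,\log u+h_1]$. Since $ue^{2h_1}<u+1$, we have $ku\le ke^{y+z}<k(u+1)$ for $0\le z\le h_1$. Each pair counted by $\nu_H(u)$ contributes at most $1/(HU)$ to the sum of the integrals, and $ku$ is not prime. Thus
\[
\phi_{h_1}(y)\le\frac{8\nu_H(u)}{H^2}.
\]
If $\nu_H(u)<cH^2/\log U$, then $\phi_{h_2}-\phi_{h_1}\ge c/\log U$ throughout $J_u$. The intervals $J_u$ are disjoint and have length $1/(8U)$. By~\eqref{eqn:L2}, the number of such $u$ is $O(U^{1-2\gamma}(\log U)^2)$, which is at most $U^{1-\gamma}$ for large $U$.
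\end{proof}

\subsection*{Suitable integers}
For the rough numbers we use products of two primes in the case of Theorem~\ref{thm:all} and primes in the case of Theorem~\ref{thm:almost}.

\begin{lem}\label{lem:every}
Every sufficiently large integer $Q$ is suitable for all $n\le Q^{1/2-2\eta}$.
\end{lem}

\begin{proof}
Put $H=\lceil Q^\eta\rceil$. Fix a positive integer $\rho\le(\log Q)^3$ and put $U=\rho\sqrt Q$. For each prime $p_1$ with $\sqrt Q/2<p_1\le\sqrt Q$, let $u=\lceil\rho Q/p_1\rceil$. These integers $u$ lie in $[U,3U]$. They are distinct, because the quotients $\rho Q/p_1$ differ by at least~$1$. By Lemma~\ref{lem:primes}, there are $\gg\sqrt Q/\log Q$ primes $p_1$ for which $\nu_H(u)\gg H^2/\log Q$.

For such a prime $p_1$ and each pair $(k,p_2)$ counted by $\nu_H(u)$, we have $p_1p_2=\rho kQ+s$, where
\[
s=k(p_1u-\rho Q)+p_1(p_2-ku)
\]
satisfies $1\le s\le4H\sqrt Q$. Since $n\le p_1<p_2$, the number $\rho kQ+s$ is $n$-rough, and $(k,s)$ determines $(p_1,p_2)$. Hence, among the pairs $(k,s)$ with $H<k\le2H$ and $1\le s\le4H\sqrt Q$, a proportion $\gg(\log Q)^{-2}$ makes $\rho kQ+s$ an $n$-rough number.

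Summing over $\rho$, we find one pair $(k,s)$ that works for $\gg\log Q$ values of $\rho$, hence for at least $K$ of them. Finally, $Q^\eta\le k\le3Q^\eta$ and $2ns\le8HQ^{1-2\eta}\le Q$ for large $Q$.
\end{proof}

Call $Q$ \emph{good} if it is suitable for all $n\le Q^{1-2\eta}$.

\begin{lem}\label{lem:good}
There exists $\delta>0$ such that all but $O(x^{1-\delta})$ positive integers $q\le x$ have the following property: for every power of two $X\ge q$, the interval $(X,2X]$ contains a good multiple of $q$.
\end{lem}

\begin{proof}
We first show that all but $O(X^{1-\gamma/2})$ integers $Q\in(X,2X]$ are good. Let $X$ be large and put $H=\lceil(2X)^\eta\rceil$. Apply Lemma~\ref{lem:primes} with $U=\rho X$ for each positive integer $\rho\le(\log X)^3$. After discarding at most $X^{1-\gamma}(\log X)^6$ integers $Q$, we have $\nu_H(\rho Q)\gg H^2/\log X$ for all these $\rho$. This means that $\rho kQ+s$ is prime for a proportion $\gg1/\log X$ of the pairs $(k,s)$ with $H<k\le2H$ and $1\le s\le2H$. As before, one pair works for at least $K$ values of $\rho$. These primes exceed $Q$, and we have $Q^\eta\le k\le3Q^\eta$ and $s\le3Q^\eta$. Hence $Q$ is good.

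Now fix $y\ge1$ and a power of two $X>y$. Consider the integers $q\in(y,2y]$ with $q\le X$ that have no good multiple in $(X,2X]$. Each of them has at least $\lfloor X/q\rfloor\ge X/(4y)$ multiples in that interval, and each integer in the interval has $O(X^{\gamma/4})$ divisors. So the number of these $q$ is
\[
\ll\frac yX\cdot X^{1-\gamma/2}\cdot X^{\gamma/4}=yX^{-\gamma/4}.
\]
Summing over $X$ gives $O(y^{1-\gamma/4})$. Summing over powers of two $y\le x$ then proves the lemma with $\delta=\gamma/4$.
\end{proof}

\subsection*{Proof of Theorems~\ref{thm:all} and~\ref{thm:almost}}
Put $M=\max(q,n)$. We may assume that $q$ is sufficiently large, by the choice of $q_0$ or by adding finitely many integers to $\mathcal E$. We claim that $q$ has a multiple $Q$ that is suitable for $n$ and satisfies
\[
M^{1+5\eta}\le Q\le M^{1+6\eta}.
\]
In Theorem~\ref{thm:all} we have $M=q\ge n^2$, and we take $Q=q\lceil q^{5\eta}\rceil$. Since $(1+5\eta)(1-4\eta)\ge1$, we have $n\le Q^{1/2-2\eta}$, and Lemma~\ref{lem:every} applies. In Theorem~\ref{thm:almost} we let $\mathcal E$ contain the exceptions in Lemma~\ref{lem:good}. We choose a power of two $X$ with $M^{1+5\eta}\le X<2M^{1+5\eta}$ and a good multiple $Q$ of $q$ in $(X,2X]$. Then $n\le M\le Q^{1-2\eta}$. This proves the claim.

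If $t>M^3$, then Lemma~\ref{lem:basic}~(iii) gives
\[
N(q,n,t,t)\le M^{t+t/M}\le M^{(1+\eps)t}.
\]
Suppose therefore that $t\le M^3$. Let $k$ and $s$ be as in the definition of suitability, and put $R=\lceil(\log Q)^3\rceil$. As $Q$ is large, the hypotheses of the transfer theorem hold with $Q$ in place of $q$. Together with Lemma~\ref{lem:basic}~(i), we obtain
\[
N(q,n,t,t)\le(kQ)^t\cdot k^3Qt\cdot(k^3Qt)^{E-1}.
\]
Here $k\le M^{2\eta}$ and $E-1\le2t/(K-3)\le2\eta t$. In the middle factor we use $t\le2^t\le M^{\eta t}$, and in the last factor we use $k^3Qt\le M^5$. It follows that
\[
N(q,n,r,t)\le M^{(1+8\eta)t}\cdot M^{1+12\eta+\eta t}\cdot M^{10\eta t}\le M^{(1+31\eta)t+1}=M^{(1+\eps)t+1}.
\]
The lower bound in Theorem~\ref{thm:all} is contained in~\eqref{eqn:lower}, so both theorems are proved.\hfill\qed

\begin{thebibliography}{99}

\bibitem{Bush}
K.~A. Bush, \emph{Orthogonal arrays of index unity}, Ann. Math. Statist. \textbf{23} (1952), 426--434.

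\bibitem{Harman}
G.~Harman, \emph{Prime-detecting sieves}, Princeton University Press, Princeton, 2007.

\bibitem{HS}
N.~Harvey and A.~Sahami, \emph{Explicit orthogonal arrays and universal hashing with arbitrary parameters}, Proc. 56th ACM Symposium on Theory of Computing, 2024; arXiv:2405.08787.

\bibitem{HSS}
A.~S. Hedayat, N.~J.~A. Sloane, and J.~Stufken, \emph{Orthogonal arrays: Theory and applications}, Springer, New York, 1999.

\bibitem{Huxley}
M.~N. Huxley, \emph{On the difference between consecutive primes}, Invent. Math. \textbf{15} (1972), 164--170.

\bibitem{IK}
H.~Iwaniec and E.~Kowalski, \emph{Analytic number theory}, American Mathematical Society, Providence, 2004.

\bibitem{KLP}
G.~Kuperberg, S.~Lovett, and R.~Peled, \emph{Probabilistic existence of regular combinatorial structures}, Geom. Funct. Anal. \textbf{27} (2017), 919--972.

\bibitem{Lawrence}
K.~M. Lawrence, \emph{A combinatorial characterization of $(t,m,s)$-nets in base $b$}, J. Combin. Des. \textbf{4} (1996), 275--293.

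\bibitem{Mohacsy}
H.~Moh\'acsy, \emph{The asymptotic existence of group divisible $t$-designs of large order with index one}, J. Combin. Des. \textbf{21} (2013).

\bibitem{MullenSchmid}
G.~L. Mullen and W.~Ch. Schmid, \emph{An equivalence between $(t,m,s)$-nets and strongly orthogonal hypercubes}, J. Combin. Theory Ser. A \textbf{76} (1996), 164--174.

\bibitem{Niederreiter}
H.~Niederreiter, \emph{Low-discrepancy and low-dispersion sequences}, J. Number Theory \textbf{30} (1988), 51--70.

\bibitem{Rao}
C.~R. Rao, \emph{Factorial experiments derivable from combinatorial arrangements of arrays}, Suppl. J. Roy. Statist. Soc. \textbf{9} (1947), 128--139.

\bibitem{RT}
M.~Yu. Rosenbloom and M.~A. Tsfasman, \emph{Codes for the $m$-metric}, Problems Inform. Transmission \textbf{33} (1997), 45--52.

\bibitem{SW}
K.-U. Schmidt and C.~Wei\ss, \emph{Existence of small ordered orthogonal arrays}, J. Combin. Des. \textbf{31} (2023).

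\bibitem{Skriganov}
M.~M. Skriganov, \emph{Coding theory and uniform distributions}, St. Petersburg Math. J. \textbf{13} (2002), 301--337.

\end{thebibliography}

\end{document}
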